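\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\cL}{\mathcal{L}}

\title[Skew-torsion parallel spinors via commutation relations]{The Cauchy problem for skew-torsion parallel spinors via four commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
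We give a short proof of Shahbazi's theorem that the Cauchy problem for a skew-torsion parallel spinor on a Lorentzian four-manifold is well-posed, and of his characterization of the three-manifolds that occur as its Cauchy hypersurfaces. The Koszul formula turns the spinor equation into four commutation relations for a null frame. Along the flow of the Dirac current, three of them are linear ordinary differential equations, the fourth is the constraint equation, and the obstruction to solvability follows from the Jacobi identity. No reduction to a constrained evolution system is needed. The proof also yields a maximal globally hyperbolic development without any completeness assumption.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}


\subsection*{Main results and goals}

This article concerns \emph{skew-torsion parallel spinors}, that is, nowhere vanishing irreducible real spinors on a Lorentzian four-manifold which are parallel for a metric connection whose torsion is a three-form. In the associated Cauchy problem the metric, the torsion and the spinor are all unknown. Shahbazi \cite[Theorem 3.19]{Shahbazi} found the constraint equations of this problem and proved that they are necessary and sufficient for the existence of a globally hyperbolic development, whose germ is then unique. He deduced the following characterization \cite[Theorem 1.1]{Shahbazi}.

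\begin{thm}[Shahbazi]
\label{thm:intro}
For a connected oriented three-manifold $\Sigma$, the following are equivalent:
\begin{enumerate}
\item Some Lorentzian four-manifold with a skew-torsion parallel spinor has $\Sigma$ as a Cauchy hypersurface.
\item There is a global coframe $(e_u,e_l,e_n)$ on $\Sigma$ such that $\dd e_l\wedge e_u=\dd e_n\wedge e_u=0$ and such that $\dd e_u\wedge e_u$ vanishes either everywhere or nowhere.
\end{enumerate}
\end{thm}

Our goal is a simpler proof of both results, in their full generality. The well-posedness theorem is Theorem \ref{thm:main} below. In Section \ref{sec:spinors} we show that the spinor defined by a null frame $(U,V,L,N)$, with Dirac current $U$, is skew-torsion parallel precisely when:
\begin{equation*}
[U,V]=aL+bN\, ,\quad [U,L]=-rN-aU\, ,\quad [U,N]=rL-bU\, ,\quad [L,N]=-rV-cU
\end{equation*}
for some functions $a,b,c,r$. In Section \ref{sec:Cauchy} we read off the solution of the Cauchy problem from these relations. For existence, we check them on an explicit frame. For uniqueness and for the necessity of the constraints, we use the flow parameter of $U$ as time and take $L$ and $N$ tangent to its level sets. Then $a=b=0$, the Jacobi identity forces $r$ to be constant, and the frame is the explicit one.

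Beyond basic differential geometry, we use only the description of a spinor as a null flag and two textbook facts on Cauchy hypersurfaces, all stated below. No result of \cite{Shahbazi} is assumed. We do not revisit the classification of compact initial data or the applications to supergravity given there.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{0.72\textwidth}|}
\hline
\textbf{Result} & \textbf{Description}\\
\hline
Proposition \ref{prop:brackets} & The spinor equation is equivalent to four commutation relations.\\
\hline
Lemma \ref{lemma:constraints} & Two constraints define the initial torsion, and the others amount to one commutation relation.\\
\hline
Theorem \ref{thm:main} & Necessity of the constraints, existence, uniqueness and maximality.\\
\hline
Corollary \ref{cor:data} & Admissible data in terms of a coframe and a function, and Theorem \ref{thm:intro}.\\
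\hline
\end{tabular}
\end{table}


\subsection*{Relation to prior work}

The only earlier proof known to us is that of \cite{Shahbazi}, which builds on \cite{ShahbaziThesis}. It starts from an exterior differential system with two auxiliary one-forms and splits it along an orthogonal slicing with arbitrary lapse. The resulting evolution equations and time-dependent constraints are rewritten successively in terms of the second fundamental form, a cohomological condition and Lie derivatives. They are then integrated for a special lapse by a flow on $\Sigma$, the constraints are checked along this flow, and uniqueness in other gauges is proved separately \cite[Sections 3.1--3.3]{Shahbazi}. Our proof dispenses with this reduction and its integration altogether.

Several of our ingredients do come from \cite{Shahbazi}. The explicit frame \eqref{eq:model} is the metric dual of the coframe in Corollary 3.27 there. Straightening the Dirac current is the idea of Lemma 3.23 and of the maximality argument in Corollary 3.27, and Remark 3.25 observes that the evolution is trivial in the resulting coordinates. In \cite{Shahbazi} these facts are deduced from the reduced evolution system. Moreover, the uniqueness of the torsion is Remark 3.4 there, the bracket form of the constraints is Proposition 3.30, and the constancy of $r$ is also reached through $\dd(r^2)=0$. Our contribution is to see that Proposition \ref{prop:brackets}, which is the skew-torsion case of \cite[Theorem 2.12]{Shahbazi} in dual form with the torsion and the auxiliary one-forms eliminated, gives all of this directly, with the obstruction coming from a single Jacobi identity.

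The spacetime defined by \eqref{eq:model} is a Killing development in the sense of Beig and Chru\'sciel, who already used this construction to extend torsion-free parallel spinors off a hypersurface \cite[Appendix B]{BeigChrusciel}. For recent uses see \cite{AGK,Glockle,HirschZhang}. The torsion-free Cauchy problem was solved in every dimension by analytic and hyperbolic methods in \cite{BLL,Lischewski,LeistnerLischewski}. Solving algebraically for the skew torsion of a connection that preserves a $G$-structure is a standard idea, see \cite{FriedrichIvanov} in Riemannian signature and \cite{GLP} for null spinors. A related correspondence between null Killing vector fields and charged spinors in four dimensions appears in \cite{CKMTZ}.\medskip

\noindent
Our conventions agree with those of \cite{Shahbazi}. Manifolds are smooth and connected. Lorentzian four-manifolds are oriented and time-oriented, with signature $(-+++)$, and Cauchy hypersurfaces are smooth and spacelike. We write $\beta\odot\gamma=\beta\otimes\gamma+\gamma\otimes\beta$, and the Hodge operator satisfies $\beta\wedge\ast\gamma=\langle\beta,\gamma\rangle\,\mathrm{vol}$.


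\section{Skew-torsion parallel spinors and isotropic frames}
\label{sec:spinors}

In this section we express the spinor equation through Lie brackets. Given a three-form $H$ on a Lorentzian four-manifold $(M,g)$, we denote by $\nabla$ the metric connection with torsion $H$:
\begin{equation*}
g(\nabla_XY,Z)=g(\nabla^g_XY,Z)+\tfrac12H(X,Y,Z)\, .
\end{equation*}


\subsection{Spinors and isotropic frames}
\label{sec:frames}

A global frame $(U,V,L,N)$, with metric duals $(u,v,l,n)$, is \emph{isotropic} if:
\begin{equation*}
g(U,V)=g(L,L)=g(N,N)=1\, ,
\end{equation*}
all other inner products vanish, $u\wedge v\wedge l\wedge n$ is positive and $U$ is past-directed. The \emph{null rotation} with parameters $x,y\in C^\infty(M)$ replaces it by the isotropic frame:
\begin{equation}
\label{eq:nullrotation}
\big(U,\ V-xL-yN-\tfrac12(x^2+y^2)U,\ L+xU,\ N+yU\big)\, .
\end{equation}

We recall the classical description of a spinor as a null flag \cite[Chapters 1 and 3]{PenroseRindler}. As a representation of $\mathrm{Spin}_0(3,1)=\mathrm{SL}(2,\mathbb{C})$, the irreducible real Clifford module is $\mathbb{C}^2$ regarded as a real vector space, so the action on nonzero spinors is transitive. Fix a spinor $\varepsilon_0\neq0$. With a suitable sign of the spinor pairing, its Dirac current and its two-form bilinear are $u_0$ and $u_0\wedge l_0$ for an isotropic basis $(U_0,V_0,L_0,N_0)$ of Minkowski space, which we take as reference basis. The stabilizer $G\cong\R^2$ of $\varepsilon_0$ projects isomorphically onto the group of null rotations of this basis.

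Consequently, given a nowhere vanishing spinor $\varepsilon$ on $(M,g)$, the spin frames in which $\varepsilon$ equals $\varepsilon_0$ form a principal $G$-bundle. It has global sections because $G$ is contractible. They project to isotropic frames, which we call \emph{adapted} to $\varepsilon$. These form one class under null rotations, which is the \emph{isotropic parallelism} of $\varepsilon$ in the terminology of \cite{Shahbazi}. Conversely, any global frame on a four-manifold is isotropic for a unique metric, orientation and time orientation, and it is adapted to the constant spinor $\varepsilon_0$ of the product spin structure that it defines. An adapted frame thus determines the spin structure up to isomorphism and the spinor up to sign.

In a spin frame as above we have $\nabla\varepsilon=\omega\cdot\varepsilon_0$, where $\omega$ is the connection form. This vanishes exactly when $\omega$ takes values in the Lie algebra of $G$. By \eqref{eq:nullrotation}, in any adapted frame:
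\begin{equation}
\label{eq:parallel}
\nabla\varepsilon=0\quad\Longleftrightarrow\quad \nabla U=0\ \text{ and }\ g(\nabla L,N)=0\, .
\end{equation}


\subsection{Skew-torsion parallel spinors as commutation relations}

The following criterion is the basis of the proof.

\begin{prop}
\label{prop:brackets}
Let $(U,V,L,N)$ be adapted to $\varepsilon$. There is a three-form $H$ for which $\nabla\varepsilon=0$ if and only if there are functions $a,b,c,r\in C^\infty(M)$ such that:
\begin{equation}
\label{eq:brackets}
[U,V]=aL+bN\, ,\quad [U,L]=-rN-aU\, ,\quad [U,N]=rL-bU\, ,\quad [L,N]=-rV-cU\, .
\end{equation}
In that case $H$ is unique.
\end{prop}

\begin{proof}
For vector fields $X,Y,Z$ with constant inner products, the Koszul formula reads:
\begin{equation}
\label{eq:Koszul}
2g(\nabla_XY,Z)=H(X,Y,Z)+g([X,Y],Z)-g([Y,Z],X)+g([Z,X],Y)\, .
\end{equation}
Define a three-form $B$ by prescribing its values on members $X,Y,Z$ of the frame:
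\begin{equation*}
2B(X,Y,Z)=H(X,Y,Z)+g([X,Y],Z)+g([Y,Z],X)+g([Z,X],Y)\, .
\end{equation*}
The right-hand side is alternating, and $H\mapsto B$ is a bijection of $\Omega^3(M)$. On the frame, Equation \eqref{eq:Koszul} becomes $g(\nabla_XY,Z)=B(Y,Z,X)-g([Y,Z],X)$. Hence, by \eqref{eq:parallel}, $\nabla\varepsilon=0$ if and only if:
\begin{equation*}
g([Y,Z],\,\cdot\,)=B(Y,Z,\,\cdot\,)\qquad\text{for}\quad (Y,Z)=(U,V),\ (U,L),\ (U,N),\ (L,N)\, .
\end{equation*}
These are the relations \eqref{eq:brackets}, once the four independent components of $B$ are named:
\begin{equation*}
a=B(U,V,L)\, ,\qquad b=B(U,V,N)\, ,\qquad c=-B(V,L,N)\, ,\qquad r=-B(U,L,N)\, .
\end{equation*}
The brackets determine $a,b,c,r$, hence $B$, and hence $H$.
\end{proof}


\section{The Cauchy problem for skew-torsion parallel spinors}
\label{sec:Cauchy}

In this section we describe the initial data and their constraints, and then solve the Cauchy problem.


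\subsection{Initial data and constraint equations}

An \emph{initial datum} on an oriented three-manifold $\Sigma$ is a tuple $(\fre,\frf,\alpha^o,\alpha^\perp)$ formed by a positively oriented global coframe $\fre=(e_u,e_l,e_n)$, two functions $\frf,\alpha^o$ and a one-form $\alpha^\perp$. We write $(E_u,E_l,E_n)$ for the dual frame, $h$ for the metric in which it is orthonormal, $\nu=e_u\wedge e_l\wedge e_n$ for the volume form and $\ast_\fre$ for the Hodge operator. The \emph{constraint equations} of \cite[Theorem 3.19]{Shahbazi} are:
\begin{gather}
\dd(e^{-\frf}e_u)=e^{-\frf}\ast_\fre(\alpha^\perp-\alpha^oe_u)\, ,\tag{C1}\label{C1}\\
(\cL_{E_u}e_n)(E_l)-(\cL_{E_u}e_l)(E_n)=\alpha^\perp(E_u)-2\alpha^o\, ,\tag{C2}\label{C2}\\
\dd e_l\wedge e_u=0\, ,\qquad \dd e_n\wedge e_u=0\, ,\qquad \dd\big(e^{-\frf}(\alpha^\perp(E_u)-\alpha^o)\big)=0\, .\tag{C3}\label{C3}
\end{gather}

Let $\varepsilon$ be a skew-torsion parallel spinor on $(M,g)$ with torsion $H=\ast_g\alpha$, and let $\iota\colon\Sigma\hookrightarrow M$ be a spacelike hypersurface with past-directed unit normal $T$. The null vector field $U$ is transverse to $\Sigma$. By \eqref{eq:nullrotation}, along $\Sigma$ there is therefore exactly one adapted frame with $L$ and $N$ tangent to $\Sigma$. It has the form:
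\begin{equation}
\label{eq:induced}
U=e^{-\frf}(T+E_u)\, ,\qquad V=e^{\frf}E_u-\tfrac12e^{2\frf}U\, ,\qquad L=E_l\, ,\qquad N=E_n
\end{equation}
for a unique function $\frf$ and orthonormal frame $(E_u,E_l,E_n)$ of $\Sigma$. Here the expression for $V$ is forced by the other three. Together with $\alpha^o=-\alpha(T)$ and $\alpha^\perp=\iota^*\alpha$, this defines the datum \emph{induced} on $\Sigma$, which we orient by $\nu$. Since $u\wedge v\wedge l\wedge n=T^\flat\wedge\nu$ and $\alpha=\alpha^oT^\flat+\alpha^\perp$, along $\Sigma$ we have:
\begin{equation}
\label{eq:H}
H=-\alpha^o\nu-T^\flat\wedge\ast_\fre\alpha^\perp\, .
\end{equation}

\begin{definition}
A \emph{development} of an initial datum on $\Sigma$ is a globally hyperbolic Lorentzian four-manifold with a skew-torsion parallel spinor, which contains $\Sigma$ as a Cauchy hypersurface and induces the given datum on it. An \emph{embedding} of developments is an open isometric embedding which is the identity on $\Sigma$ and preserves the orientation, the time orientation, the torsion and the class of adapted frames, hence also the spinor up to sign.
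\end{definition}

\begin{lemma}
\label{lemma:constraints}
The following statements hold.
\begin{enumerate}
\item Every induced datum satisfies \eqref{C1} and \eqref{C2}.
\item For every pair $(\fre,\frf)$, equations \eqref{C1} and \eqref{C2} have exactly one solution $(\alpha^o,\alpha^\perp)$.
\item Given \eqref{C1}, equations \eqref{C3} hold if and only if:
\begin{equation}
\label{eq:constraint}
[E_l,E_n]=-re^{\frf}E_u\qquad\text{for a constant } r\in\R\, .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We will use the identities:
\begin{equation}
\label{eq:dual}
\dd e_j\wedge e_u=-e_j([E_l,E_n])\,\nu\, ,\qquad (\cL_{E_u}e_j)(E_k)=-e_j([E_u,E_k])\, ,\qquad j,k\in\{u,l,n\}\, .
\end{equation}
By the first of them, the wedge product of \eqref{C1} with $e_u$ gives:
\begin{equation}
\label{eq:twist}
-e_u([E_l,E_n])=\alpha^\perp(E_u)-\alpha^o\, ,
\end{equation}
and item (3) follows. For item (2), Equation \eqref{C1} prescribes $\alpha^\perp-\alpha^oe_u$, and \eqref{C2} then prescribes $\alpha^o$.

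For item (1), the one-form $u$ is parallel for a connection with torsion $H$, so $\dd u=H(U,\cdot,\cdot)$. By \eqref{eq:induced} and \eqref{eq:H}, the pull-back of this equation to $\Sigma$ is \eqref{C1}. Next, $g(\nabla_{E_u}E_l,E_n)=0$ by \eqref{eq:parallel}. Applying \eqref{eq:Koszul} along $\Sigma$ to the tangent fields $(E_u,E_l,E_n)$, we obtain:
\begin{equation*}
0=-\alpha^o+e_n([E_u,E_l])-e_u([E_l,E_n])-e_l([E_u,E_n])\, ,
\end{equation*}
which is \eqref{C2} by \eqref{eq:dual} and \eqref{eq:twist}.
\end{proof}


\subsection{Well-posedness of the Cauchy problem}

We need two standard facts of causality theory. The domain of dependence $D(\Sigma)$ of an acausal hypersurface $\Sigma$ is the set of points $q$ such that every inextendible causal curve through $q$ meets $\Sigma$.
\begin{itemize}
\item[(F1)] A spacelike Cauchy hypersurface is met exactly once by every inextendible causal curve \cite[Chapter 14, Lemmas 29 and 42]{ONeill}.
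\item[(F2)] If $\Sigma$ is a closed acausal spacelike hypersurface of a time-oriented Lorentzian manifold, then $D(\Sigma)$ is open and globally hyperbolic, with Cauchy hypersurface $\Sigma$ \cite[Chapter 14, Theorem 38 and Lemma 43]{ONeill}. Here closed means closed as a subset.
\end{itemize}

\begin{thm}
\label{thm:main}
An initial datum $(\fre,\frf,\alpha^o,\alpha^\perp)$ on a connected oriented three-manifold $\Sigma$ has a development if and only if it satisfies \eqref{C1}, \eqref{C2} and \eqref{C3}. In that case it has a development into which every other one embeds. In particular, the germ of the development along $\Sigma$ is unique.
\end{thm}

\begin{remark}
This contains the existence, uniqueness and converse assertions of \cite[Theorem 3.19]{Shahbazi}. A maximal development is obtained in \cite[Corollary 3.27]{Shahbazi} under the assumption that $e^{2\frf}h$ is complete.
\end{remark}

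\begin{proof}
\emph{Step 1: existence.} Assume the constraints, and let $r$ be the constant in \eqref{eq:constraint}. Regard $\frf,E_u,E_l,E_n$ as independent of $t$ on $\R\times\Sigma$, and declare the following frame to be isotropic:
\begin{equation}
\label{eq:model}
U=-\partial_t\, ,\qquad V=e^{\frf}E_u-\tfrac12e^{2\frf}U\, ,\qquad L+\ii N=e^{-\ii rt}(E_l+\ii E_n)\, .
\end{equation}
The angle $rt$ is constant on each slice $\{t\}\times\Sigma$, so:
\begin{equation*}
[U,V]=0\, ,\qquad [U,L+\ii N]=\ii r(L+\ii N)\, ,\qquad [L,N]=[E_l,E_n]=-rV-\tfrac12re^{2\frf}U\, .
\end{equation*}
These are the relations \eqref{eq:brackets} with $a=b=0$. By Proposition \ref{prop:brackets}, the spinor defined by \eqref{eq:model} is skew-torsion parallel. The metric is $g=h-e^{-\frf}\dd t\odot e_u$, so the slices are spacelike, with past-directed unit normal $T=e^{\frf}U-E_u$. Comparison with \eqref{eq:induced} shows that the pair induced on $\Sigma=\{0\}\times\Sigma$ is $(\fre,\frf)$. The induced torsion data are then $(\alpha^o,\alpha^\perp)$, by items (1) and (2) of Lemma \ref{lemma:constraints}. Finally, $t$ is strictly monotone along causal curves because its level sets are spacelike. Hence $\Sigma$ is acausal, and $D(\Sigma)\subset\R\times\Sigma$ is a development by (F2).

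\medskip
\noindent
\emph{Step 2: necessity of the constraints.} Let $M$ be a development of an arbitrary initial datum. A maximal integral curve of $U$ has no endpoint, since $U$ has no zeros and a flow box around an endpoint would prolong the curve. By (F1) it meets $\Sigma$ exactly once, and it does so transversally. The flow of $-U$ therefore identifies $M$ with an open subset of $\R\times\Sigma$ which meets each line $\R\times\{p\}$ in an interval containing $0$, in such a way that $U=-\partial_t$.

Take an adapted frame and apply the null rotation \eqref{eq:nullrotation} with $x=\dd t(L)$ and $y=\dd t(N)$. The new frame satisfies $\dd t(L)=\dd t(N)=0$, so it is given by \eqref{eq:induced} along $\Sigma$. Since $\dd t$ is constant on $U$, $L$ and $N$, it annihilates $[U,L]$ and $[U,N]$. Thus $a=b=0$ in \eqref{eq:brackets}, that is:
\begin{equation}
\label{eq:reduced}
[U,V]=0\, ,\qquad [U,L]=-rN\, ,\qquad [U,N]=rL\, ,\qquad [L,N]=-rV-cU
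\end{equation}
for some functions $r$ and $c$. The Jacobi identity $[U,[L,N]]=[[U,L],N]+[L,[U,N]]$ now reads:
\begin{equation*}
-U(r)\,V-U(c)\,U=N(r)\,N+L(r)\,L\, .
\end{equation*}
Hence $U(r)=L(r)=N(r)=0$, and consequently $0=[L,N](r)=-r\,V(r)$. It follows that $\dd(r^2)=0$, so $r$ is constant because $M$ is connected.

Along $\Sigma$, the vector field $[E_l,E_n]+re^{\frf}E_u$ is a multiple of $U$, by \eqref{eq:induced} and the last relation in \eqref{eq:reduced}. It is also tangent to $\Sigma$, so it vanishes. This is \eqref{eq:constraint}, and all the constraints follow from Lemma \ref{lemma:constraints}.

\medskip
\noindent
\emph{Step 3: uniqueness.} We keep the setting of Step 2. The first three relations in \eqref{eq:reduced} say that:
\begin{equation*}
\partial_tV=0\, ,\qquad \partial_t(L+\ii N)=-\ii r(L+\ii N)\, .
\end{equation*}
Integrating from the initial values \eqref{eq:induced} along each line $\R\times\{p\}$, we find that the frame of $M$ is the restriction of \eqref{eq:model}. The frame determines the metric, both orientations and the spinor up to sign, and by Proposition \ref{prop:brackets} it determines the torsion. Thus $M$ is an open subset of the spacetime of Step 1, with all its structure.

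Consider an inextendible causal curve of $\R\times\Sigma$ through a point $q\in M$. Its connected piece in $M$ through $q$ is inextendible in $M$, and so meets $\Sigma$ by (F1). Hence $M\subset D(\Sigma)$, which is the required embedding. Any two developments of the same datum are in this way open neighborhoods of $\Sigma$ in $D(\Sigma)$, and therefore define the same germ.
\end{proof}

\noindent
Eliminating the torsion from the initial data, we recover the characterization in \cite[Corollary 3.29]{Shahbazi}.

\begin{cor}
\label{cor:data}
A pair $(\fre,\frf)$ on $\Sigma$ is induced by a development if and only if there is a constant $r\in\R$ such that:
\begin{equation}
\label{eq:final}
\dd e_l\wedge e_u=0\, ,\qquad \dd e_n\wedge e_u=0\, ,\qquad \dd e_u\wedge e_u=re^{\frf}\nu\, .
\end{equation}
The pair then determines $(\alpha^o,\alpha^\perp)$ and the germ of the development. In particular, Theorem \ref{thm:intro} holds.
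\end{cor}

\begin{proof}
By \eqref{eq:dual}, the system \eqref{eq:final} is equivalent to \eqref{eq:constraint}, so the first two assertions follow from Lemma \ref{lemma:constraints} and Theorem \ref{thm:main}. A smooth function on the connected manifold $\Sigma$ has the form $re^{\frf}$ exactly when it vanishes everywhere or nowhere. Moreover, a coframe as in Theorem \ref{thm:intro} can be made positively oriented by exchanging $e_l$ and $e_n$ if necessary. This gives Theorem \ref{thm:intro}.
\end{proof}

\begin{remark}
If $e^{2\frf}h$ is complete, then the maximal development $D(\Sigma)$ is all of $\R\times\Sigma$, as stated in \cite[Corollary 3.27]{Shahbazi}. Indeed, a causal curve $t\mapsto(t,\gamma(t))$ satisfies $|\dot\gamma|_h^2\leq2e^{-\frf}e_u(\dot\gamma)\leq2e^{-\frf}|\dot\gamma|_h$, so $\gamma$ has speed at most $2$ for $e^{2\frf}h$. By completeness, $\gamma$ converges at any finite end of its interval of definition. An inextendible causal curve is therefore defined for all $t\in\R$, and meets $\Sigma$.
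\end{remark}


\end{document}
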